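\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\CLat}{\mathbf{CLat}_{\sqcap}}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\G}{\mathcal G}
\newcommand{\sdist}{\mathcal D_{\le 1}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{Codensity Games with Polynomial Arenas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codensity games of Komorida, Katsumata, Hu, Klin and Hasuo characterize bisimilarity-like notions in any $\CLat$-fibration. Their trimming theorem restricts Duplicator's moves, but Spoiler still plays whole observations. For probabilistic bisimilarity on $n$ states, the arena therefore has more than $2^n$ positions.

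We extend the theorem so that Spoiler's moves are trimmed as well. The observations can be replaced by any Boolean circuit for the one-step condition, with negations allowed. For probabilistic bisimilarity this gives a safety game of polynomial size, in which four pebbles advance along transitions. We prove that four is optimal. More generally, the least size of a round of such a game is polynomially related to the monotone circuit complexity of the one-step condition for two or three pebbles, and to its unrestricted circuit complexity for four or more.
\end{abstract}

\section{Introduction}

\subsection{Bisimilarity Games and Their Arenas}

\subsubsection{A Game for Probabilistic Bisimilarity}
Fix a Markov chain $c\colon X\to\sdist X$, where $\sdist X$ is the set of subdistributions on $X$. Fijalkow, Klin and Panangaden~\cite{FKP} showed that two states are probabilistically bisimilar~\cite{LS} exactly when Duplicator (D) can avoid losing to Spoiler (S) in the game of Table~\ref{tab:fkp}.

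\begin{table}[ht]
\caption{The Game of \cite{FKP}}\label{tab:fkp}
\centering
\begin{tabular}{l|l|l}
position & pl. & possible moves\\\hline\hline
$(x,y)$ & S & $Z\subseteq X$ with $c(x)(Z)\ne c(y)(Z)$\\\hline
$Z$ & D & $(x',y')$ with $x'\in Z$ and $y'\notin Z$
\end{tabular}
\end{table}

Komorida et al.~\cite{KKHKH} derived this game, and many others, from one theorem about fibrations (Thm.~\ref{thm:old} below). In that theorem Duplicator's moves may be restricted to a generating set, here the pairs of states. Spoiler's moves range over all observations, here the $2^{|X|}$ subsets.

\subsubsection{The Obstacle to Trimming Spoiler's Moves}
An algorithm need not inspect all subsets. Given an equivalence $R$, it compares $c(x)$ and $c(y)$ on the class of each state $z$. To turn this into a rule of a game, the players must be able to dispute both $(z,z')\in R$ and $(z,z')\notin R$. The second kind of dispute exchanges their roles, and it is then unclear who should win an infinite play.

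Since bisimilarity is decidable in polynomial time, one can always build a small arena from a finite chain as a whole. We want a game whose rules, like those of Table~\ref{tab:fkp}, depend only on the current transitions and need no bound on the number of states.

\subsection{A Comparison-Based Framework}
Our games put a second pair of states on the board. A position claims that one pair survives partition refinement at least as long as the other, or longer. Except when both pairs survive forever, the negation of such a claim is again such a claim, so the players never exchange roles. In place of a set $Z$, Spoiler plays one pair of successors, which names the stage at which that pair is separated.

The construction works in any $\CLat$-fibration, with generators in place of pairs. For Markov chains it uses four pebbles. Table~\ref{tab:summary} shows that the fourth pebble is needed, and that the rules must also use an ordering of the successors.

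\begin{table}[ht]
\caption{Least Size of a Round for Markov Chains of Out-Degree $d$}\label{tab:summary}
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
rules & positions\\\hline\hline
symmetric, any number of pebbles & $2^{\Theta(d)}$\\\hline
arbitrary, two or three pebbles & at least $2^{d^{1/3-o(1)}}$\\\hline
arbitrary, four or more pebbles & $O(d^6\log d)$
\end{tabular}
\end{table}

\subsection{Contributions}
\begin{itemize}
\item We generalize the soundness and completeness theorem of~\cite{KKHKH} from observations to arbitrary one-step circuits. There are two variants.
\begin{itemize}
\item A B\"uchi game needs no additional hypothesis and has the theorem of~\cite{KKHKH} as a special case (Thm.~\ref{thm:buchi}).
\item A safety game applies when the circuits are finite or refinement converges in $\omega$ steps (Thm.~\ref{thm:safety}).
\end{itemize}
\item For equivalence relations, under a mild condition on the functor, we determine up to a polynomial the least size of a round for every number of pebbles (Thm.~\ref{thm:dichotomy}). The lower bounds allow the rules unlimited memory.
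\item We obtain polynomial arenas for probabilistic bisimilarity and related notions, countable arenas for countable Markov chains, and the bounds of Table~\ref{tab:summary} (\S\ref{sec:examples}).
\end{itemize}

\subsection{Related Work}
The journal version~\cite{KKHKHEH} of~\cite{KKHKH} keeps observations as Spoiler's moves. In the games of~\cite{DLT,KM}, in fixpoint games on lattices~\cite{BKMP,BKP,KMe}, and in conformance games~\cite{FSW}, some player likewise announces a whole set, function or lattice element. The symbolic moves of~\cite{BKMP} describe such announcements by positive formulas, which corresponds to our negation-free case.

Forejt et al.~\cite{FJKW} reduce probabilistic to ordinary bisimilarity, at a cost exponential in the size of the supports. Forster et al.~\cite{FSWKN} solve threshold codensity games in polynomial time by computing a good move for Spoiler. We shrink the arena itself. We know of no earlier game for probabilistic bisimilarity with local rules of polynomial size.

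The idea of eliminating negation by comparing stages is not ours. It comes from Moschovakis's stage comparison theorem~\cite{Mos} and its use in fixed-point logic by Gurevich and Shelah~\cite{GS}. Kreutzer~\cite{Kre} handled limit stages by nesting fixed points. The games of \S\S\ref{sec:buchi}--\ref{sec:safety} adapt those recursions. The second is arranged so that both generators advance to successors in every round.

The main new argument is the proof that three pebbles cannot eliminate negation (Lem.~\ref{lem:key}). We turn it into a numerical bound using the monotone circuit lower bound of Cavalar et al.~\cite{CGRSS}. For symmetric rules we use the support method from symmetric circuit complexity~\cite{DGS,AD}.

\subsection{Organization}
After the preliminaries in \S\ref{sec:prelim}, we define ranks and one-step circuits in \S\ref{sec:circuits}. The two games are in \S\S\ref{sec:buchi}--\ref{sec:safety}, the optimality theorem is in \S\ref{sec:local}, and the examples are in \S\ref{sec:examples}. One proof is in the Appendix.

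\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$.

\subsection{Safety and B\"uchi Games}
An \emph{arena} is a directed graph whose positions are each owned by D or S. The owner chooses the next position, and loses if there is none. We do not require turns to alternate, since dummy positions can restore alternation. In a \emph{safety game} D wins all infinite plays. In a \emph{B\"uchi game} she wins those that visit a given set infinitely often.

Safety games are determined. If every position has finitely many moves and S wins, then by K\H{o}nig's lemma he wins within a bounded number of moves.

\subsection{Codensity Bisimilarity}
Let $p\colon\EE\to\CC$ be a \emph{$\CLat$-fibration}: its fibers $(\EE_X,\sqsubseteq)$ are complete lattices and its pullback maps $f^*$ preserve meets. Fix a functor $F\colon\CC\to\CC$, a coalgebra $c\colon X\to FX$, and a family of modalities $\tau_A\colon F\Omega_A\to\Omega_A$ with observation domains $\bO_A\in\EE_{\Omega_A}$.

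An \emph{observation} is a pair $o=(A,k)$ with $k\colon X\to\Omega_A$. It determines two elements of $\EE_X$,
\[
 o^-=k^*\bO_A,\qquad o^+=(\tau_A\circ Fk\circ c)^*\bO_A .
\]
\emph{Codensity bisimilarity}~\cite{SKDH} is the greatest fixed point $\nu\Phi$ of the monotone map
\[
 \Phi(P)=\bigsqcap\{o^+\mid P\sqsubseteq o^-\}.
\]
Fix also a \emph{generating family} $\G$ in $\EE_X$, so that every $P\in\EE_X$ is the join of the generators below it. Repetitions in $\G$ are allowed.

\begin{theorem}[{\cite[\S\S V--VI]{KKHKH}}]\label{thm:old}
Consider the safety game in which S moves from $g\in\G$ to an observation $o$ with $g\not\sqsubseteq o^+$, and D moves from $o$ to some $w\in\G$ with $w\not\sqsubseteq o^-$. Then D wins from $g$ if and only if $g\sqsubseteq\nu\Phi$.\qed
\end{theorem}

\section{Ranks and One-Step Circuits}\label{sec:circuits}

\subsection{Ranks}
Let $\nu_0=\top$ and $\nu_{\alpha+1}=\Phi(\nu_\alpha)$, and take meets at limit ordinals. Add a symbol $\infty$ above all ordinals, with $\infty+1=\infty$ and $\nu_\infty=\nu\Phi$.

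\begin{definition}[rank, claim]
The \emph{rank} $r(g)$ of $g\in\G$ is the greatest $\alpha\le\infty$ with $g\sqsubseteq\nu_\alpha$. A \emph{claim} is a formal expression $g\succeq h$ or $g\succ h$ with $g,h\in\G$. The first is \emph{true} if $r(g)\ge r(h)$, and the second if $r(g)\ge r(h)+1$. We call $r(g)$ the \emph{left rank} of the claim.
\end{definition}

The rank exists because limit stages are meets and the sequence stabilizes at $\nu\Phi$. For all $\alpha\le\infty$,
\begin{equation}\label{eq:rank}
\begin{aligned}
 g\sqsubseteq\nu_\alpha&\iff r(g)\ge\alpha,\\
 g\sqsubseteq\Phi(\nu_\alpha)&\iff r(g)\ge\alpha+1 .
\end{aligned}
\end{equation}
The left rank of a false claim is an ordinal. The claim $g\succ g$ is true exactly when $g\sqsubseteq\nu\Phi$.

\subsection{One-Step Circuits}
A \emph{circuit} is a rooted directed graph without infinite paths. Each node is an $\wedge$-gate, a $\vee$-gate, or a leaf labeled by a literal $w$ or $\neg w$. Gates may have any set of children, including the empty set. The \emph{size} is the number of nodes. A circuit is \emph{monotone} if it has no negative literal. The \emph{dual} $\overline C$ exchanges $\wedge$ with $\vee$ and $w$ with $\neg w$, and computes the negation of $C$.

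\begin{definition}[one-step circuit]
Each $P\in\EE_X$ gives a valuation of the variables $w\in\G$, in which $w$ is true if $w\sqsubseteq P$. A \emph{one-step circuit} for $g\in\G$ is a circuit $C_g$ that, for every $P$, is true under $P$ exactly when $g\sqsubseteq\Phi(P)$. We write $N(g)$ for the set of variables occurring in $C_g$.
\end{definition}

\begin{example}[the observation circuit]\label{ex:obs}
One-step circuits always exist:
\[
 C_g=\bigwedge_{o\,:\,g\not\sqsubseteq o^+}\ \bigvee_{w\,:\,w\not\sqsubseteq o^-} w .
\]
Indeed, since $\G$ is generating, the inner disjunction is true under $P$ exactly when $P\not\sqsubseteq o^-$.
\end{example}

A circuit is played from its root, with D moving at $\vee$-gates and S at $\wedge$-gates. Given positions $a_w$ and $b_w$ for each variable $w$, we write $C[a_w,\,b_w]$ for a copy of $C$ in which play continues from a leaf $w$ to $a_w$, and from a leaf $\neg w$ to $b_w$.

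\begin{lemma}\label{lem:eval}
Fix a valuation. If $C$ is true, D can force play to reach a true literal or leave S without a move. If $C$ is false, S can force play to reach a false literal or leave D without a move.
\end{lemma}
\begin{proof}
D keeps play on true nodes, and S on false ones. There are no infinite paths.
\end{proof}

We say that a player \emph{follows $\nu_\alpha$} when using this strategy for the valuation given by $\nu_\alpha$. In the next two sections we fix an arbitrary one-step circuit $C_g$ for each $g$. The proofs there use only that $\Phi$ is a monotone map on a complete lattice.

\section{B\"uchi Comparison Games for Codensity Bisimilarity}\label{sec:buchi}

\begin{definition}[B\"uchi comparison game]
The arena is given by Table~\ref{tab:buchi}. D wins an infinite play if it contains infinitely many $\succeq$-claims.
\end{definition}

\begin{table}[ht]
\caption{B\"uchi Comparison Game}\label{tab:buchi}
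\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
position & pl. & possible moves\\\hline\hline
$g\succ h$ & S & $C_g[w\succeq h,\ g\succ w]$\\\hline
$g\succeq h$ & D & $g\succ g$, \ or \ $\overline{C_h}[w\succeq g,\ g\succ w]$
\end{tabular}
\end{table}

\begin{theorem}[soundness and completeness]\label{thm:buchi}
D wins from every true claim, and S wins from every false claim. In particular, D wins from $g\succ g$ if and only if $g\sqsubseteq\nu\Phi$.
\end{theorem}
\begin{proof}
We use~\eqref{eq:rank} and Lem.~\ref{lem:eval} throughout.

\emph{True claims.} At a true claim $g\succ h$, the circuit $C_g$ is true under $\nu_{r(h)}$, and D follows $\nu_{r(h)}$. A true literal $w$ has $r(w)\ge r(h)$, so $w\succeq h$ is true. A true literal $\neg w$ has $r(w)<r(h)$, so $g\succ w$ is true and its right-hand side has a strictly smaller rank than before.

At a true claim $g\succeq h$ with $r(g)=\infty$, D moves to the true claim $g\succ g$. If $r(g)$ is an ordinal, then $\overline{C_h}$ is true under $\nu_{r(g)}$. She chooses it and follows $\nu_{r(g)}$. True literals again lead to true claims.

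Thus D is never without a move. Along consecutive $\succ$-claims the rank of the right-hand side decreases, so every infinite play contains infinitely many $\succeq$-claims.

\emph{False claims.} Let $\alpha=r(g)$, which is an ordinal. If $g\succ h$ is false, then $r(h)\ge\alpha$ and $C_g$ is false under $\nu_\alpha$. If $g\succeq h$ is false, then $r(h)>\alpha$, the claim $g\succ g$ is false, and $\overline{C_h}$ is false under $\nu_\alpha$. In either circuit S follows $\nu_\alpha$.

A false literal $w$ has $r(w)<\alpha$. It leads to a false $\succeq$-claim of smaller left rank. A false literal $\neg w$ has $r(w)\ge\alpha$. It leads to the false claim $g\succ w$, of the same left rank. So the left rank never increases, and it decreases whenever a $\succeq$-claim is entered. This happens only finitely often, and S is never without a move.
\end{proof}

Thm.~\ref{thm:old} is the special case of the circuits in Example~\ref{ex:obs}. These have no negative literals, so every infinite play is won by D. From a true claim $g\succ g$, her strategy above always moves from $w\succeq g$ to $w\succ w$. Deleting her other option therefore does not change the winner at $g\succ g$, and what remains is the game of Thm.~\ref{thm:old}.

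\section{Safety Comparison Games for Codensity Bisimilarity}\label{sec:safety}

In Table~\ref{tab:buchi} one generator stays in place during each round. We now let both advance, and return to the safety condition. Spoiler names a stage of refinement by choosing a generator $u\in N(g)$.

Call a claim \emph{refuted outright} if it is $g\succ h$ with $r(g)=0$, or $g\succeq h$ with $r(g)=0\ne r(h)$. These are exactly the false claims of left rank $0$. They can be recognized from the circuits, since $r(g)=0$ means that $C_g$ is false when all variables are true.

\begin{definition}[safety comparison game]
S wins at once at a claim that is refuted outright. All other moves are given by Table~\ref{tab:safety}. D wins every infinite play.
\end{definition}

\begin{table}[ht]
\caption{Safety Comparison Game}\label{tab:safety}
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
position & pl. & possible moves\\\hline\hline
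$g\succeq h$ & S & $(g\succeq h,\,u)$ with $u\in N(g)$\\\hline
$g\succ h$ & S & $(g\succ h,\,u)$ with $u\in N(g)$\\\hline
$(g\succeq h,\,u)$ & D & $C_g[w\succ u,\ u\succeq w]$, or\\
 & & $\overline{C_h}[w\succ u,\ u\succeq w]$\\\hline
$(g\succ h,\,u)$ & D & $C_g[w\succ u,\ u\succeq w]$, or\\
 & & $\overline{C_h}[w\succeq u,\ u\succ w]$
\end{tabular}
\end{table}

\begin{theorem}[soundness and completeness]\label{thm:safety}
Suppose that no generator has a nonzero limit ordinal as its rank. Then D wins from exactly the true claims.
\end{theorem}
\begin{proof}
Associate the valuation $\nu_{r(u)+1}$ with circuit copies of the form $[w\succ u,\,u\succeq w]$, and $\nu_{r(u)}$ with those of the form $[w\succeq u,\,u\succ w]$. By~\eqref{eq:rank}:
\begin{itemize}
\item[(a)] a true literal leads to a true claim;
\item[(b)] if $r(u)$ is an ordinal, a false literal leads to a false claim of left rank at most $r(u)$.
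\end{itemize}

A true claim is not refuted outright. Suppose S chooses $u$ there. If $C_g$ is true under $\nu_{r(u)+1}$, then D chooses $C_g$. Otherwise $r(g)$ is an ordinal with $r(g)\le r(u)+1$, and so $r(h)$ is an ordinal too. For the claim $g\succeq h$ we get $r(h)\le r(u)+1$, so $\overline{C_h}$ is true under $\nu_{r(u)+1}$. For $g\succ h$ we get $r(h)\le r(u)$, so $\overline{C_h}$ is true under $\nu_{r(u)}$. In every case D can choose a circuit that is true under its associated valuation. By (a) and Lem.~\ref{lem:eval} she keeps all claims true, and wins.

Now take a false claim that is not refuted outright. By hypothesis $r(g)=\alpha+1$ for some ordinal $\alpha$. Then $C_g$ is true under $\nu_\alpha$ and false under $\nu_{\alpha+1}$. These valuations must differ on some $u\in N(g)$, which means $r(u)=\alpha$. S chooses this $u$.

For the claim $g\succeq h$ we have $r(h)\ge\alpha+2$, so $\overline{C_h}$ is false under $\nu_{\alpha+1}$. For $g\succ h$ we have $r(h)\ge\alpha+1$, so $\overline{C_h}$ is false under $\nu_\alpha$. Hence both of D's options are false under their associated valuations. By (b), S either wins inside the circuit or reaches a false claim of smaller left rank. He therefore wins after finitely many rounds.
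\end{proof}

\begin{corollary}\label{cor:safety}
Suppose that every $N(g)$ is finite, or that $\nu_\omega=\nu\Phi$. Then D wins the safety comparison game from $g\succ g$ if and only if $g\sqsubseteq\nu\Phi$. If $\G$ is finite and every $C_g$ has size at most $s$, the arena has $O(|\G|^3+|\G|^2s)$ positions.
\end{corollary}
\begin{proof}
If $\nu_\omega=\nu\Phi$, every rank is finite or $\infty$. If $N(g)$ is finite and $\lambda$ is a nonzero limit ordinal, then $\nu_\lambda$ agrees on $N(g)$ with some $\nu_\alpha$, $\alpha<\lambda$. So $C_g$ has the same value under both, which excludes $r(g)=\lambda$. For the size, there are at most $3|\G|^2$ circuit copies and $O(|\G|^3)$ other positions.
\end{proof}

\section{Local Games and the Number of Pebbles}\label{sec:local}

In this section the fibration is $\mathbf{EqRel}\to\mathbf{Set}$, so $\EE_X$ is the lattice of equivalence relations on $X$. Each $\bO_A$ is a nonempty set with the equality relation. The generators are the pairs $(x,y)$, each standing for the least equivalence containing it. We write $\sim$ for $\nu\Phi$.

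\subsection{One-Step Tests}
A \emph{shape} of arity $d$ is an element $\sigma\in F[d]$. A \emph{system} is a finite set of states, each with a shape and a list of successors of the matching length. Repetitions in a list are allowed. We write $x\to\sigma(x_1,\dots,x_d)$, and regard the system as the coalgebra $c(x)=F(i\mapsto x_i)(\sigma)$.

\begin{definition}[one-step test]
Let $\sigma,\sigma'$ have arities $d,d'$. Their \emph{slots} are the elements of $[d]\sqcup[d']$, called left and right slots. For a graph $E$ on the slots, put $T_{\sigma,\sigma'}(E)=1$ if
\[
 \tau_A(Fk(\sigma))=\tau_A(Fk'(\sigma'))
\]
for every $A$ and every map $[k,k']\colon[d]\sqcup[d']\to\Omega_A$ that is constant on each connected component of $E$.
\end{definition}

This is a monotone Boolean function of the edges of $E$. Suppose $x$ and $y$ have shapes $\sigma$ and $\sigma'$. For an equivalence $R$, let $E_R$ join two slots when their states are $R$-related. The maps constant on the components of $E_R$ are exactly those induced by $R$-invariant maps $X\to\Omega_A$. Hence
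\begin{equation}\label{eq:test}
 (x,y)\in\Phi(R)\iff T_{\sigma,\sigma'}(E_R)=1 .
\end{equation}
Let $B(d)$ be the least number such that every test for shapes of arity at most $d$ has a circuit of at most that size. Define $M(d)$ in the same way with monotone circuits.

\subsection{Pebble Schemes}
\begin{definition}[$k$-pebble scheme]
A \emph{$k$-pebble scheme} has a set $Q$ of \emph{memory states}, of any cardinality, and an initial state $q_0\in Q$. For each $q\in Q$ and shapes $\sigma_1,\dots,\sigma_k$, it specifies a finite arena called a \emph{round}, with an initial position and some \emph{exits}. Cycles within a round are allowed. Each exit has a label
\[
 (q';\,(s_1,t_1),\dots,(s_k,t_k)),
\]
where $q'\in Q$, $s_j\in[k]$, and $t_j$ is an index of a successor for the shape $\sigma_{s_j}$.

On a system, the scheme defines a safety game. At a \emph{configuration} $(q,x_1,\dots,x_k)$ one plays the round for $q$ and the shapes of the $x_j$. At an exit the memory becomes $q'$, and pebble $j$ moves to the $t_j$-th successor of $x_{s_j}$.

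The scheme is \emph{correct} if, in every system, D wins from $(q_0,x,y,\dots,y)$ exactly when $x\sim y$. Its \emph{cost} $s(d)$ is the supremum of the sizes of its rounds for shapes of arity at most $d$.
\end{definition}

For example, Table~\ref{tab:fkp} gives a two-pebble scheme, in which S chooses a set of slots and D chooses one slot inside it and one outside. Its cost is $2^{O(d)}$.

The lower bounds need enough shapes to build words and tuples.

\begin{definition}[rich]
The setting is \emph{rich} if there are unary shapes $\alpha_0,\alpha_1$ and an $m$-ary shape $\beta_m$ for each $m\ge1$ such that, whenever $x\sim y$ in a system:
\begin{enumerate}
\item if $x\to\alpha_i(x')$ and $y\to\alpha_j(y')$, then $i=j$ and $x'\sim y'$;
\item if $x\to\beta_m(x_1,\dots,x_m)$ and $y\to\beta_m(y_1,\dots,y_m)$, then each $x_t$ is bisimilar to some $y_{t'}$.
\end{enumerate}
\end{definition}

Assume richness from now on. A \emph{word} is an element of $\{0,1\}^\omega$ that is eventually $0$. We regard the word $iw$ as a state with $iw\to\alpha_i(w)$. A word has finitely many suffixes, and distinct words are never bisimilar.

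\subsection{Three Pebbles Cannot Express Negation}
The next lemma gives states on which identifying more of the pebbled states can only help Duplicator.

\begin{lemma}[key lemma]\label{lem:key}
Take a three-pebble scheme, a finite set $Q_1\subseteq Q$, and $N\ge1$. There is a system with states $a_1,\dots,a_N$ and $b_1,\dots,b_N$ such that:
\begin{enumerate}
\item in every system extending it, the $a_i$ are pairwise non-bisimilar, and so are the $b_i$;
\item for all $q\in Q_1$, $\vec\imath\in[N]^3$ and $\varphi\colon[N]\to[N]$, if D wins $(q,a_{i_1},a_{i_2},a_{i_3})$, then she wins $(q,b_{\varphi(i_1)},b_{\varphi(i_2)},b_{\varphi(i_3)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the number of triples $(q,\vec\imath,\varphi)$ as in 2), and put $m=K^2+1$. Let $Q_2$ be the set of memory states on the exits of the rounds for $(q,\beta_m,\beta_m,\beta_m)$ with $q\in Q_1$. This set is finite.

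\emph{Step 1: choosing prefixes.} We find pairwise prefix-incomparable finite strings $p_1,\dots,p_m$ such that each $(q,\vec t\,)\in Q_2\times[m]^3$ satisfies one of the following. In both, $w_j$ ranges over the words extending $p_{t_j}$.
\begin{itemize}
\item[(i)] S wins every configuration $(q,w_1,w_2,w_3)$.
\item[(ii)] D wins every configuration $(q,w_1,w_2,w_3)$ in which $t_j=t_{j'}$ implies $w_j=w_{j'}$.
\end{itemize}
Start with any incomparable strings, and treat the finitely many pairs $(q,\vec t\,)$ in turn. If (ii) fails, take a counterexample $(w_1,w_2,w_3)$. S wins it within a bounded number of rounds, so his win depends only on finite prefixes of these words. Extend each $p_{t_j}$ to a sufficiently long prefix of $w_j$. This is well defined because $t_j=t_{j'}$ implies $w_j=w_{j'}$. Now (i) holds. Later extensions preserve both (i) and (ii).

\emph{Step 2: choosing words.} Consider the words $p_t1^n0^\omega$. By Ramsey's theorem there is an infinite $H\subseteq\mathbb N$ such that, for $q\in Q_2$ and $n_1,n_2,n_3\in H$, the winner of
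\[
 (q,\ p_{t_1}1^{n_1}0^\omega,\ p_{t_2}1^{n_2}0^\omega,\ p_{t_3}1^{n_3}0^\omega)
\]
depends only on $q$, $\vec t$, and the order relations among the $n_j$. Choose $N$-element sets $H_1<\dots<H_m$ in $H$. Let $w_t^1,\dots,w_t^N$ be the words $p_t1^n0^\omega$ with $n\in H_t$. These $mN$ words are distinct. Moreover:
\begin{itemize}
\item[(iii)] If $q\in Q_2$ and $t_j$ occurs only once in $\vec t$, the winner of $(q,w_{t_1}^{n_1},w_{t_2}^{n_2},w_{t_3}^{n_3})$ does not depend on $n_j$.
\end{itemize}
This holds because moving one exponent within its own set $H_{t_j}$ does not change its order relations with exponents in the other sets.

\emph{Step 3: resetting coordinates.} For $v\in[N]^m$ add a state
\[
 z(v)\to\beta_m(w_1^{v_1},\dots,w_m^{v_m}).
\]
By richness, distinct vectors give non-bisimilar states. Let $v|t$ agree with $v$ at coordinate $t$ and have value $1$ elsewhere. We claim the following for $q\in Q_1$ and $t\in[m]$.
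\begin{itemize}
\item[(iv)] If D wins $(q,z(v^1),z(v^2),z(v^3))$, then she wins $(q,z(v^1|t),z(v^2|t),z(v^3|t))$.
\end{itemize}
Both configurations start with the same round. So it suffices to show that an exit winning for D in the first game is winning in the second.

Such an exit leads to $(q',w_{t_1}^{n_1},w_{t_2}^{n_2},w_{t_3}^{n_3})$ in the first game, with $q'\in Q_2$. In the second game, $n_j$ is replaced by $1$ whenever $t_j\ne t$. There are three cases.
\begin{itemize}
\item If all three $t_j$ equal $t$, nothing changes.
\item If exactly two equal $t$, the third occurs only once, and (iii) applies.
\item If at most one equals $t$, the new words satisfy the equalities required in (ii). Since D wins in the first game, (i) fails for $(q',\vec t\,)$. So (ii) holds, and she wins.
\end{itemize}
This proves (iv). It is the only place where we use that there are just three pebbles.

\emph{Step 4: choosing the states.} Let $b^t_j=z(v)$, where $v$ has value $j$ at $t$ and $1$ elsewhere. Call $t$ \emph{fatal} for $\theta=(q,\vec\imath,\varphi)$ if S wins
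\[
 (q,\ b^t_{\varphi(i_1)},\ b^t_{\varphi(i_2)},\ b^t_{\varphi(i_3)}).
\]
Call $\theta$ \emph{fragile} if more than $K$ coordinates are fatal for it.

Since $m>K^2$, some coordinate $t_*$ is not fatal for any non-fragile triple. Since there are at most $K$ fragile triples, we can greedily give each fragile $\theta$ a fatal coordinate $t_\theta\ne t_*$, with all $t_\theta$ distinct. Put $b_j=b_j^{t_*}$ and $a_j=z(v^j)$, where
\[
 v^j_t=\begin{cases}
 j&\text{if }t=t_*,\\
 \varphi(j)&\text{if $t=t_\theta$ for a fragile $\theta=(q,\vec\imath,\varphi)$},\\
 1&\text{otherwise.}\end{cases}
\]
Coordinate $t_*$ ensures 1). If $\theta$ is not fragile, the conclusion of 2) holds by the choice of $t_*$. If $\theta$ is fragile, then $z(v^j|t_\theta)=b^{t_\theta}_{\varphi(j)}$ for all $j$. As $t_\theta$ is fatal for $\theta$, (iv) shows that the premise of 2) fails.
\end{proof}

\subsection{The Optimal Cost}
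\begin{theorem}[optimal cost]\label{thm:dichotomy}
Fix $k\ge2$ and a rich setting.
\begin{enumerate}
\item If $k\le3$, there is a correct $k$-pebble scheme of cost $O(M(d))$, and the cost $s$ of every correct one satisfies $M(d)=O(s(d)^2+d^3)$.
\item If $k\ge4$, there is a correct $k$-pebble scheme with two memory states and cost $O(d^2B(d))$, and the cost $s$ of every correct one satisfies $B(d)=O(s(d)^2+d^3)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Spare pebbles can follow another pebble. So it suffices to construct schemes for $k=2$ and $k=4$, and to prove the lower bound in 1) for $k=3$.

\emph{Two pebbles.} Let each round play a smallest monotone circuit for the test. At an edge variable, the pebbles move to its two endpoints. By~\eqref{eq:test}, D can keep the pebbled states bisimilar. Conversely, let $R$ be the set of pairs from which she wins, and $R'$ its equivalence closure. Monotonicity of the circuits and~\eqref{eq:test} give $R\subseteq\Phi(R')$. As $\Phi(R')$ is an equivalence, $R'\subseteq\Phi(R')$, and so $R\subseteq{\sim}$.

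\emph{Four pebbles.} By~\eqref{eq:test}, circuits for the tests are finite one-step circuits. Play the safety comparison game with two pebbles on $g$, two on $h$, and memory $\{\succeq,\succ\}$. Treat $u$ and $w$ as pairs of slots. A round then depends only on the four shapes and has $O(d^2B(d))$ positions. The initial claim $(x,y)\succeq(y,y)$ is true exactly when $x\sim y$. Finite circuits exclude limit ranks, as in Cor.~\ref{cor:safety}, so Thm.~\ref{thm:safety} gives correctness.

\emph{Setting for the lower bounds.} Fix a correct scheme and shapes $\sigma,\sigma'$ of arity at most $d$. Identify their slots with $[N]$, where we may assume $N\ge1$. Consider the round for $(q_0,\sigma,\sigma',\dots,\sigma')$, and let it have $S\le s(d)$ positions. Each exit $e$ specifies a memory state $q_e$ and slots $\ell_1,\dots,\ell_k$. Let $Q_1$ be the finite set of these memory states.

Given a Boolean vector $\xi$ that declares which exits are won by D, let $W(\xi)$ say whether she wins the round. The function $W$ has a monotone circuit of size $O(S^2)$, obtained by unrolling $S$ steps of the computation of the winning region.

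For a graph $E$ on the slots, let $\lambda(\ell)$ be the least slot in the component of $\ell$. Take states $a_1,\dots,a_N$ that are pairwise non-bisimilar in every extension of their system. Add states $x,y$ of shapes $\sigma,\sigma'$, with $a_{\lambda(\ell)}$ in slot $\ell$. Let $\xi^a_e(E)$ say whether D wins $(q_e,a_{\lambda(\ell_1)},\dots,a_{\lambda(\ell_k)})$. Correctness and~\eqref{eq:test}, applied to $R={\sim}$, give
\begin{equation}\label{eq:W}
 T_{\sigma,\sigma'}(E)=W(\xi^a(E)).
\end{equation}

\emph{Three pebbles.} Take the $a_i$ and $b_i$ from Lem.~\ref{lem:key}. Define $\xi_e(E)=1$ if there is $\vec\imath\in[N]^3$ such that
\begin{itemize}
\item D wins $(q_e,a_{i_1},a_{i_2},a_{i_3})$, and
\item $\ell_j$ and $\ell_{j'}$ are connected in $E$ whenever $i_j=i_{j'}$.
\end{itemize}
This is a monotone function of three connectivity bits, so it takes $O(1)$ gates. All connectivity bits together take $O(N^3)$ monotone gates, by Warshall's algorithm.

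Choosing $i_j=\lambda(\ell_j)$ shows that $\xi^a\le\xi$. If $\vec\imath$ witnesses $\xi_e(E)=1$, there is a map $\varphi$ with $\varphi(i_j)=\lambda(\ell_j)$ for all $j$. So Lem.~\ref{lem:key} gives $\xi\le\xi^b$. Applying~\eqref{eq:W} to both families,
\[
 T_{\sigma,\sigma'}=W(\xi^a)\le W(\xi)\le W(\xi^b)=T_{\sigma,\sigma'} .
\]
Hence $W(\xi)$ is a monotone circuit of size $O(S^2+N^3)$ for the test.

\emph{Any fixed number of pebbles.} By Ramsey's theorem, choose distinct words $a_1,\dots,a_N$ such that, for $q\in Q_1$, the winner of $(q,a_{i_1},\dots,a_{i_k})$ depends only on $q$ and the order relations among the $i_j$. With negation allowed, all comparisons $\lambda(\ell)\le\lambda(\ell')$ can be computed with $O(N^3)$ gates. Each $\xi^a_e$ is a function of at most $k^2$ of them. Pushing negations to the leaves at most doubles the size. So~\eqref{eq:W} gives a circuit of size $O(S^2+N^3)$.
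\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Finite Markov Chains and Probabilistic Bisimilarity}
Take $F=\sdist$ with the threshold modalities $\sdist2\to2$ of~\cite{KKHKH}. Then $\sim$ is probabilistic bisimilarity, and $T_{\sigma,\sigma'}(E)=1$ says that each component of $E$ has the same mass on the left as on the right. The setting is rich: let $\alpha_0$ and $\alpha_1$ have masses $1/2$ and $1$, and let $\beta_m$ be uniform.

An \emph{odd-cut graph} is a subgraph of $K_{d,d}$ obtained by coloring an odd number of vertices black, coloring the others white, and keeping the monochromatic edges. We use the following result.

\begin{theorem}[{\cite[proof of Thms.~1 and~2, \S3.3]{CGRSS}}]\label{thm:cgrss}
A monotone circuit that accepts every perfect matching of $K_{d,d}$ and rejects every odd-cut graph has size at least $2^{d^{1/3-o(1)}}$.\qed
\end{theorem}

The circuits in~\cite{CGRSS} have fan-in two. Converting ours to that form at most squares their size, so the statement is unaffected.

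\begin{theorem}\label{thm:markov}
The following hold for arbitrary real transition probabilities.
\begin{enumerate}
\item Probabilistic bisimilarity on an $n$-state chain is characterized by a safety comparison game with $O(n^8\log n)$ positions.
\item There is a correct four-pebble scheme of cost $O(d^6\log d)$.
\item Every correct scheme with two or three pebbles has cost at least $2^{d^{1/3-o(1)}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show $B(d)=O(d^4\log d)$. Let there be $N\le2d$ slots. Let $\delta\in\mathbb R^N$ equal $\sigma$ on the left slots and $-\sigma'$ on the right slots. The test asks, for each slot, whether the indicator vector $a$ of its component satisfies $\delta\cdot a=0$.

Let $V\subseteq\mathbb Q^N$ be the span of the $0/1$ solutions of this equation. A $0/1$ vector is a solution exactly when it lies in $V$. Since $V$ has a basis of $0/1$ vectors, Cramer's rule describes it by at most $N$ equations with integer coefficients of absolute value at most $N!$. Checking one equation takes $N$ additions of $O(N\log N)$-bit numbers. All slots and equations together take $O(N^4\log N)$ gates, including those for connectivity. Now 1) follows from Cor.~\ref{cor:safety} with $|\G|=n^2$ and $d\le n$, and 2) follows from Thm.~\ref{thm:dichotomy}.

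For 3), the test $T_{\beta_d,\beta_d}$ accepts every perfect matching between the left and right slots. It rejects every odd-cut graph, because the black vertices form a union of components of odd total size. So Thm.~\ref{thm:cgrss} bounds $M(d)$ from below, and Thm.~\ref{thm:dichotomy} applies.
\end{proof}

The adders in this proof use the order of the successors, whereas Table~\ref{tab:fkp} does not. Call a scheme \emph{symmetric} if, for each $d$, the group $\Sym(d)\times\Sym(d)$ acts on the round for $(q_0,\beta_d,\dots,\beta_d)$ as follows. It preserves the moves, the owners and the initial position. It maps exits to exits, changing their labels only by the corresponding permutations of the left and right slots.

The scheme obtained from Table~\ref{tab:fkp} is symmetric. Among such schemes it is optimal up to the constant in the exponent.

\begin{proposition}\label{prop:sym}
Every correct symmetric scheme, with any number of pebbles, has cost at least $\binom d{\lfloor d/5\rfloor}=2^{\Omega(d)}$ for all large $d$.\qed
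\end{proposition}

\subsection{Countable Markov Chains}
Let $X=\{z_1,z_2,\dots\}$. The game of Table~\ref{tab:fkp} now has continuum many positions. Put $\delta=c(x)-c(y)$. Then $(x,y)\in\Phi(R)$ holds exactly when, for all $z\in X$ and $j\in\mathbb N$,
\[
 \Bigl|\sum_{i\le j,\ (z,z_i)\in R}\delta(z_i)\Bigr|\ \le\ \sum_{i>j}|\delta(z_i)| .
\]
Each of these conditions involves finitely many literals, so their conjunction is a countable one-step circuit.

Each class of $\nu_\omega$ is a decreasing intersection of classes of the $\nu_n$. Continuity of measures therefore gives $\nu_\omega\sqsubseteq\Phi(\nu_\omega)$, that is, $\nu_\omega=\nu\Phi$. By Cor.~\ref{cor:safety} we obtain a sound and complete safety game with a countable arena.

\subsection{Simulation and Approximate Bisimulation}
Consider any relational notion on finite systems for which $(x,y)\in\Phi(R)$ can be decided in polynomial time. Its one-step condition has circuits of polynomial size, so Cor.~\ref{cor:safety} gives an arena polynomial in the description of the system. For rational probabilities, this includes probabilistic simulation~\cite{Baier} and $\varepsilon$-(bi)simulation with rational $\varepsilon$~\cite{DLT}, whose one-step conditions are maximum-flow problems.

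\section{Conclusions and Future Work}
The observations in a codensity game form one particular monotone circuit for the one-step condition. With a second generator in the position, any circuit can take its place. For probabilistic bisimilarity this reduces the arena from exponential to polynomial size, and the four pebbles used cannot be reduced to three.

We have not determined the exact exponent for non-symmetric schemes with two or three pebbles. For Markov chains their least cost lies between $2^{d^{1/3-o(1)}}$ and $2^{O(d)}$, and by Thm.~\ref{thm:dichotomy} closing this gap is purely a question about monotone circuits. Rao~\cite{Rao} has improved the lower bound for the matching function to $2^{\Omega(\sqrt d)}$. Any improvement for the separation problem of Thm.~\ref{thm:cgrss} carries over to Thm.~\ref{thm:markov}.

Our lower bounds concern safety games whose pebbles advance together. We leave open the case of finite memory with parity conditions or with pebbles that may wait. Finally, Thm.~\ref{thm:buchi} applies to the bisimulation metric, but does not give a finite arena there because the generating set is infinite.

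\appendix[Proof of Prop.~\ref{prop:sym}]
Put $h=\lfloor d/5\rfloor$. We use the following consequence of~\cite[Thm.~5.2B]{DM}. For large $d$, every subgroup of $\Sym(d)$ of index less than $\binom dh$ contains all even permutations that fix pointwise some set of fewer than $h$ points.

Suppose that the round for $(q_0,\beta_d,\dots,\beta_d)$ has fewer than $\binom dh$ positions. For a set $S$ of slots, let $\Gamma_S$ consist of the pairs of even permutations that fix $S$ pointwise. Call $S$ a \emph{support} of a position $p$ if it has fewer than $h$ slots on each side and $\Gamma_S$ fixes $p$. Applying the cited fact to the stabilizer of $p$ in each factor shows that every position has a support.

Fill the slots with two non-bisimilar states, called black and white. Let $\mathcal Y$ be the set of fillings with $\lfloor d/2\rfloor$ black slots on each side. Let $\mathcal N$ be the set of those with one more black slot on the left. By correctness, D wins the initial position under each filling in $\mathcal Y$, and loses it under each filling in $\mathcal N$. For large $d$ we have:
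\begin{itemize}
\item[(a)] A partial filling of fewer than $2h$ slots on each side extends both to $\mathcal Y$ and to $\mathcal N$.
\item[(b)] If two fillings in $\mathcal Y$, or two in $\mathcal N$, agree on a support $S$, then an element of $\Gamma_S$ maps one to the other. (Parity is corrected by exchanging two equally filled slots outside $S$.)
\end{itemize}
Also, D wins $p$ under $\lambda$ exactly when she wins $\gamma p$ under $\gamma\lambda$, for each group element $\gamma$.

Fix $\mu\in\mathcal N$. Let $U$ be the set of positions $p$ that D wins under some $\lambda\in\mathcal Y$ agreeing with $\mu$ on some support $S$ of $p$. The initial position has empty support and lies in $U$. We show that under $\mu$ she can stay in $U$ and wins at its exits. Take $p\in U$, with witnesses $S$ and $\lambda$.

If $p$ is an exit, then $\Gamma_S$ fixes the slots in its label, so they lie in $S$. The exit therefore leads to the same configuration under $\mu$ as under $\lambda$, and D wins.

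If S owns $p$ and moves to $p'$, choose a support $S'$ of $p'$. By (a), some $\lambda'\in\mathcal Y$ agrees with $\mu$ on $S\cup S'$. By (b), D wins $p$ under $\lambda'$, and hence wins $p'$ under $\lambda'$. Thus $p'\in U$.

If D owns $p$, she has a move to some $p'$ that she wins under $\lambda$. Choose a support $S'$ of $p'$. By (a), some $\mu'\in\mathcal N$ agrees with $\lambda$ on $S\cup S'$. By (b), there is $\gamma\in\Gamma_S$ with $\gamma\mu'=\mu$. Then $p\to\gamma p'$ is a move, and D wins $\gamma p'$ under $\gamma\lambda$. This filling agrees with $\mu$ on the support $\gamma S'$ of $\gamma p'$. Thus $\gamma p'\in U$.

So D wins the initial position under $\mu$, contradicting correctness.\qed

\begin{thebibliography}{99}
\bibitem{FKP} N. Fijalkow, B. Klin, and P. Panangaden, ``Expressiveness of probabilistic modal logics, revisited,'' in \emph{ICALP}, 2017.
\bibitem{LS} K. G. Larsen and A. Skou, ``Bisimulation through probabilistic testing,'' \emph{Inf. Comput.}, vol.~94, 1991.
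\bibitem{KKHKH} Y. Komorida, S. Katsumata, N. Hu, B. Klin, and I. Hasuo, ``Codensity games for bisimilarity,'' in \emph{LICS}, 2019. arXiv:1907.09634.
\bibitem{KKHKHEH} Y. Komorida, S. Katsumata, N. Hu, B. Klin, S. Humeau, C. Eberhart, and I. Hasuo, ``Codensity games for bisimilarity,'' \emph{New Gener. Comput.}, vol.~40, pp.~403--465, 2022.
\bibitem{DLT} J. Desharnais, F. Laviolette, and M. Tracol, ``Approximate analysis of probabilistic processes: Logic, simulation and games,'' in \emph{QEST}, 2008.
\bibitem{KM} B. K\"onig and C. Mika-Michalski, ``(Metric) bisimulation games and real-valued modal logics for coalgebras,'' in \emph{CONCUR}, 2018.
\bibitem{BKMP} P. Baldan, B. K\"onig, C. Mika-Michalski, and T. Padoan, ``Fixpoint games on continuous lattices,'' \emph{Proc. ACM Program. Lang.}, vol.~3 (POPL), 2019.
\bibitem{BKP} P. Baldan, B. K\"onig, and T. Padoan, ``Abstraction, up-to techniques and games for systems of fixpoint equations,'' in \emph{CONCUR}, 2020.
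\bibitem{KMe} B. K\"onig and K. Messing, ``Witnesses for fixpoint games on lattices,'' in \emph{ICALP}, 2026. arXiv:2603.11908.
\bibitem{FSW} J. Forster, L. Schr\"oder, and P. Wild, ``Conformance games for graded semantics,'' arXiv:2411.03069, 2024.
\bibitem{FJKW} V. Forejt, P. Jan\v{c}ar, S. Kiefer, and J. Worrell, ``Game characterization of probabilistic bisimilarity, and applications to pushdown automata,'' \emph{Log. Methods Comput. Sci.}, vol.~14, no.~4, 2018.
\bibitem{FSWKN} J. Forster, L. Schr\"oder, P. Wild, B. K\"onig, and P. Nora, ``Computing distinguishing formulae for threshold-based behavioural distances,'' arXiv:2602.12084, 2026.
\bibitem{Mos} Y. N. Moschovakis, \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.
\bibitem{GS} Y. Gurevich and S. Shelah, ``Fixed-point extensions of first-order logic,'' \emph{Ann. Pure Appl. Logic}, vol.~32, 1986.
\bibitem{Kre} S. Kreutzer, ``Expressive equivalence of least and inflationary fixed-point logic,'' \emph{Ann. Pure Appl. Logic}, vol.~130, 2004.
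\bibitem{CGRSS} B. Cavalar, M. G\"o\"os, A. Riazanov, A. Sofronova, and D. Sokolov, ``Monotone circuit complexity of matching,'' arXiv:2507.16105, 2025.
\bibitem{DGS} L. Denenberg, Y. Gurevich, and S. Shelah, ``Definability by constant-depth polynomial-size circuits,'' \emph{Inf. Control}, vol.~70, 1986.
\bibitem{AD} M. Anderson and A. Dawar, ``On symmetric circuits and fixed-point logics,'' \emph{Theory Comput. Syst.}, vol.~60, 2017.
\bibitem{SKDH} D. Sprunger, S. Katsumata, J. Dubut, and I. Hasuo, ``Fibrational bisimulations and quantitative reasoning,'' in \emph{CMCS}, 2018.
\bibitem{Baier} C. Baier, ``Polynomial time algorithms for testing probabilistic bisimulation and simulation,'' in \emph{CAV}, 1996.
\bibitem{Rao} A. Rao, ``Monotone circuit lower bounds from spread matchings,'' ECCC TR26-129, revision~4, 2026.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}. Springer, 1996.
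\end{thebibliography}
\end{document}
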